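# Undecidability of Minimization Problems for Commutative Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Parikh image of a context-free language is a finite union of linear sets, and equality of such images is decidable. We show that the least number of linear sets needed cannot be computed, already over three letters. In fact, there is a constant $n$ for which it is undecidable whether the Parikh image of a given finite automaton over three letters is a union of $n$ linear sets. Over the same alphabet, we reduce Hilbert's tenth problem over the rationals to minimizing the number of states of a commutative grammar, the number of Kleene stars in a commutative expression, and the number of frames.

## 1 Introduction

When the order of letters is ignored, a language becomes a set of vectors, its Parikh image. Parikh [15] proved that for a context-free language this set is semilinear, that is, a finite union of linear sets. Equivalence thereby becomes decidable. It is $\Pi_2^P$-complete over a fixed alphabet [10, 11] and coNEXP-complete in general [8].

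These algorithms depend on describing the image by few pieces. Kopczyński [10] uses *frames*, which are finite unions of linear sets sharing the same $d$ periods, where $d$ is the number of letters. He shows that polynomially many frames suffice for two letters, whereas three letters may require exponentially many. Chistikov and Haase [3] develop a general theory of representations with shared periods.

We ask for the best description of a *given* image, where we count the pieces and not the size of the numbers in them. There are reasons to expect an algorithm. Ginsburg and Spanier [6] showed that one can decide whether a semilinear set is linear. For ordinary regular languages, Hashiguchi [9] computes the least number of states of an automaton whose transitions carry arbitrary words. Minimization is undecidable for ordinary context-free grammars [7], but so is their equivalence.

We show that three letters suffice to make minimization undecidable. In Theorem 5.1 we do so for linear sets, with the number of sets fixed in advance. In Theorem 6.1 we treat frames, stars and states by a single reduction. In the table below, the input is always a finite automaton over three letters.

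| What is counted | Reduction from | Is the minimum at most $n$? |
|---|---|---|
| linear sets | equations over $\mathbb N$ | r.e.-complete, for a fixed $n$ |
| frames | equations over $\mathbb Q$ | undecidable* |
| Kleene stars | equations over $\mathbb Q$ | undecidable* |
| states, regular or context-free | equations over $\mathbb Q$ | undecidable* |

The starred entries use the negative solution of Hilbert's tenth problem over $\mathbb Q$, announced in a recent preprint [14]. The reductions themselves, and the first row, do not depend on it.

The closest earlier work known to us is of two kinds. Abrahamsen [1] proved that covering a polygon by few convex polygons is complete for the existential theory of the reals. From that line of work we take the idea of storing a number in an edge that turns about an obstacle. Doing arithmetic with concurrent lines goes back to von Staudt; see also [13]. Cadilhac [2] reduces solvability over $\mathbb Q$ to Ginsburg's stratifiability problem, which restricts the shape of the periods and leaves the number of linear sets free.

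## 2 Overview

Seen from far away, a linear set in dimension three is a convex cone, or in cross-section a convex polygon. Suppose that two such polygons must cover a region, and that each must avoid a wedge-shaped obstacle. If the two wedges are opposite each other at a common tip, the polygons have to meet along a line through that tip (Lemma 3.3). The slope of the line is free, and it stores a number. Three half-planes cover the region when their lines are concurrent, and concurrency expresses a sum or a product (Lemma 3.2).

A residue class modulo $q$ shows its own planar picture, so one set can hold many pictures. A linear set that meets several classes shows the same polygon in each of them. This lets one number take part in many equations without any crossings in the plane.

The set we construct must not depend on the unknown solution. We therefore fill it out with fixed *dummy* pieces. Each dummy extends in a direction of its own, its *guard*. The guard forces a cover to spend one piece on that dummy, and stops this piece from helping with the equations.

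So far the slopes are rational, which suffices for Section 6. A linear set also has a single base point, and in Section 5 we use this to make the slopes integral. We place two base points so that a thin slab is left between two complementary half-spaces. The slab misses the relevant residue class exactly when the slope is an integer.

## 3 Geometry of Cones

For a finite $P\subseteq\mathbb Z^d$, let $\langle P\rangle$ be the monoid and $\operatorname{cone}(P)$ the real cone generated by $P$. A **linear set** has the form $b+\langle P\rangle$, with *base* $b$ and non-zero *periods* $P$. A **frame** has the form $W+\langle P\rangle$, with $W$ finite and $|P|\le d$. In both cases we call $\operatorname{cone}(P)$ the cone of the set.

We use three standard facts.

- Every rational point of $\operatorname{cone}(P)$ has a positive multiple in $\langle P\rangle$.
- If $W$ is finite and $W+\langle P\rangle$ contains $x+ju$ for infinitely many $j\in\mathbb N$, then $u\in\operatorname{cone}(P)$.
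- The points of a sublattice of $\mathbb Z^d$ in a pointed rational polyhedral cone form a finitely generated monoid (Gordan's lemma). If the cone is simplicial, its integer points form a frame.

From now on $d=3$, with coordinates $X,Y,Z$. Define the linear forms
$$\varphi=X+2Y+Z,\qquad \eta_1=X+2\varphi,\quad \eta_2=Z+\varphi,\quad \eta_3=2\varphi-X-Z .$$
We call $\varphi(u)$ the **level** of $u$. The $\eta_i$ are independent and sum to $5\varphi$. For $\kappa\ge0$ put
$$\Omega=\{\eta_1,\eta_2,\eta_3>0\},\qquad \Omega_\kappa=\{\eta_1,\eta_2,\eta_3\ge-\kappa\varphi\}.$$
Non-zero points of $\Omega_\kappa$ have positive level, and each level of $\Omega_\kappa$ is bounded. The open cone $\Omega$ contains $(-1,1,0)$ and every non-zero vector with non-negative coordinates.

Variables will have four **types**. Each type comes with two forms $f,g$ and two vectors $v,\delta$.

| type | $f$ | $g$ | $v$ | $\delta$ |
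|---|---|---|---|---|
| 1 | $X$ | $Z$ | $(0,1,0)$ | $(1,-\frac12,0)$ |
| 2 | $Y$ | $Z$ | $(1,0,0)$ | $(-2,1,0)$ |
| 3 | $X+Y$ | $Z$ | $(-1,1,0)$ | $(2,-1,0)$ |
| 4 | $Y$ | $X$ | $(0,0,1)$ | $(0,1,-2)$ |

In every row:

- $v\in\Omega$ and $f(v)=g(v)=0$;
- $f(\delta)=1$ and $g(\delta)=\varphi(\delta)=0$;
- the pair $(f,g)$ maps $\mathbb Z^3$ onto $\mathbb Z^2$.

We represent a number $t$ by the form $h_t=f-tg$, and we put $h_\infty=-g$.

**Definition 3.1.** A **system** has finitely many variables, each with a type and a *range*. A range is either $[0,\infty)$ or a closed interval with endpoints in $\mathbb N$, possibly a single point. The equations of a system have the forms
$$x_3=x_1+x_2\qquad\text{and}\qquad x_2=x_4x_1,$$
where the subscripts give the types.

Polynomial equations with integer coefficients in non-negative unknowns translate into systems. Move negative terms to the other side, treat constants as variables with one-point ranges, and name every subterm. Write a remaining equality $u=u'$ as $u=u'+0$. Then replace each variable $u$ by four typed copies, tied together by
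$$u_2=1_4\,u_1,\qquad u_2=u_4\,1_1,\qquad u_3=u_1+0_2 .$$
Every sum and product can now be stated on copies of the right types. The new variables are polynomials over $\mathbb N$ in the old ones. Hence they are integers when the old ones are, and they can be given computable bounded ranges when the old ones are bounded.

A **literal** is a pair $(x,\sigma)$, where $x$ is a variable and $\sigma=\pm1$. When $x$ has the value $t$, the *half-space* of the literal is $\{\sigma h_t\ge0\}$. Each equation has two **clauses**. The first is
$$\{(x_1,+),(x_2,+),(x_3,-)\}\ \text{ for a sum},\qquad \{(x_1,+),(x_2,-),(x_4,+)\}\ \text{ for a product}.$$
The second is obtained from the first by reversing all signs.

**Lemma 3.2.** *Give the variables values in $[0,\infty)$. If an equation holds, then the half-spaces of each of its clauses cover $\mathbb R^3$. If the half-spaces of each of its clauses cover $\Omega$, then the equation holds.*

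**Proof.** We have the identities
$$(X-x_1Z)+(Y-x_2Z)-(X+Y-x_3Z)=(x_3-x_1-x_2)Z,$$
$$x_4(X-x_1Z)-(Y-x_2Z)+(Y-x_4X)=(x_2-x_4x_1)Z.$$
If the equation holds, a non-trivial non-negative combination of the three signed forms of either clause is zero. So these forms are never all negative.

Suppose that the equation fails. The forms of $x_1$ and $x_2$ are independent and vanish at $z=(x_1,x_2,1)\in\Omega$, while the third form does not vanish there. In one of the two clauses the third signed form is negative at $z$. At some point near $z$ all three signed forms of that clause are negative. ∎

**Lemma 3.3.** *Fix a type and $0\le a\le c\le\infty$, with $a$ finite. Let $C_+,C_-$ be rational polyhedral cones such that $\Omega\subseteq C_+\cup C_-$ and, for both signs $\sigma$,*
$$C_\sigma\cap\Omega\subseteq\{\sigma h_a\ge0\}\cup\{\sigma h_c\ge0\}.$$
*Then there is a $t\in[a,c]$, rational or $\infty$, such that for both signs*
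$$\Omega\cap\{\sigma h_t\ge0\}\ \subseteq\ C_\sigma\ \subseteq\ \{\sigma h_t\ge0\}.$$
*Either one of the two cones determines $t$.*

**Proof.** Let $O_\sigma=\Omega\cap\{\sigma h_a<0,\ \sigma h_c<0\}$. This open convex cone is non-empty and has $v$ in its closure. It misses $C_\sigma$, so it lies in $C_{-\sigma}$. Hence both cones contain $v$.

Separate $C_\sigma\cap\Omega$ from $O_\sigma$ by a non-zero linear form $k$, with $k\ge0$ on the first set and $k\le0$ on the second. Then $k(v)=0$. If $\sigma h_a(u)$ and $\sigma h_c(u)$ are negative, then $v+\varepsilon u\in O_\sigma$ for small $\varepsilon>0$, and so $k(u)\le0$. By Farkas' lemma, $k$ is a positive multiple of $\sigma h_{t_\sigma}$ for some $t_\sigma\in[a,c]$. For $u\in C_\sigma$ we have $v+\varepsilon u\in C_\sigma\cap\Omega$, which gives $C_\sigma\subseteq\{\sigma h_{t_\sigma}\ge0\}$.

If $t_+\ne t_-$, some point near $v$ satisfies $h_{t_+}<0<h_{t_-}$ and lies in neither cone. So the two values are equal, say to $t$. Now $C_\sigma$ must contain $\Omega\cap\{\sigma h_t>0\}$, and it is closed. Finally, $h_t=0$ is the plane of the facet of $C_\sigma$ through $v$. So $t$ is determined by $C_\sigma$, and it is rational or $\infty$. ∎

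Given a system, let $T\in\mathbb N$ bound all finite endpoints of its ranges, and put $\zeta=(1,\,T+1,\,-2T-3)$. This vector has level $0$. For every type and every $t\in[0,T]$ we have $h_t(\zeta)>0$ and $g(\zeta)\neq0$. Also $\eta_i(\zeta)\ne0$ for each $i$.

Fix an integer linear form $\psi$ that vanishes at $\zeta$ and is not a multiple of $\varphi$. A **guard** is a rational ray in the half-plane $\{\varphi=0,\ \psi>0\}$. We use the same letter for a guard and for its least integer vector. We need two properties.

- Each plane $\eta_i=0$ contains exactly one guard, which we call $\gamma_i$.
- If finitely many forms are all positive at $\zeta$, or all negative there, then they are all positive on infinitely many guards. Take rays close to $\zeta$ or to $-\zeta$.

**Lemma 3.4.** *Let $S\subseteq\mathbb Z^3$ lie in $W+\operatorname{cone}(P)$, where $W,P$ are finite and each vector of $P$ has positive level or lies on a guard. From $W$ and $P$ one can compute an injective affine map with integer coefficients that sends $S$ into $\mathbb N^3$.*

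**Proof.** For large $\lambda$ the form $\psi+\lambda\varphi$ is positive on $P$, and so are all forms close to it. Take three independent integer forms that are positive on $P$, and add a large constant vector. ∎

Such a map carries linear sets and frames in $S$ to those in its image, and back. Indeed, every period of a linear subset of the image is a difference of two points of the image. We may therefore work in $\mathbb Z^3$.

## 4 Commutative Grammars

As in [10], a **commutative grammar** $G$ has a finite set of states, an initial state $s_0$, and finitely many transitions. A transition replaces a state by a multiset of states and outputs a vector of $\mathbb N^3$. We put no bound on these multisets and vectors. The grammar is **regular** if every transition produces at most one state. The output of a derivation tree is the sum of the outputs of its transitions, and $\operatorname{out}(G)$ is the set of outputs of complete trees from $s_0$.

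We need Parikh's theorem in the following well-known form.

**Proposition 4.1.** *There are finite sets $P_s$, one for each state $s$, and finite sets $W_U$, one for each set of states $U\ni s_0$, such that*
$$\operatorname{out}(G)=\bigcup_U\Big(W_U+\Big\langle\bigcup_{s\in U}P_s\Big\rangle\Big).$$

**Proof.** Let $G$ have $m$ states. Call a tree *short* if each branch has at most $H=m(m+1)+1$ nodes labelled by states. A *cycle* at $s$ is a tree with root $s$ and exactly one unexpanded leaf, also labelled $s$. Let $P_s$ consist of the non-zero outputs of short cycles at $s$. Let $W_U$ consist of the outputs of short complete trees from $s_0$ whose set of states is $U$.

Inserting cycles gives the inclusion from right to left. Conversely, in a tree that is not short, some state occurs $m+2$ times among the last $H$ state nodes of a longest branch. These occurrences delimit $m+1$ short cycles. One of them can be cut out without changing the set of states, and we continue by induction. ∎

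A union of $n$ frames can be written with $n$ Kleene stars, and it is the output of a regular grammar with $n+1$ states. Any expression built from finite sets by union, sum and $n$ stars gives a grammar with $n+1$ states, namely one state for each star and an initial state.

Presburger-definable subsets of $\mathbb N^3$ are effectively semilinear [6], so each is the Parikh image of a computable finite automaton. It is therefore enough to define our sets by linear inequalities and congruences. All the problems in the table of Section 1 are recursively enumerable, since we can list candidate descriptions and test each for equivalence.

## 5 Counting linear sets

**Theorem 5.1.** *There is a constant $n$ such that the following problem is r.e.-complete: given a finite automaton over three letters, is its Parikh image a union of at most $n$ linear sets?*

By the Davis–Putnam–Robinson–Matiyasevich theorem [5, 12], there is a fixed integer polynomial $p$ such that
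$$\{c\in\mathbb N:\ p(c,\bar x)=0\text{ for some }\bar x\text{ over }\mathbb N\}$$
is r.e.-complete. Translate this equation into a system $\mathcal E_c$ in which every range is $[0,\infty)$ or a single point. Only the ranges of the copies of $c$ depend on $c$. We construct a set $S$ that is a union of at most $n$ linear sets exactly when $\mathcal E_c$ has a solution in $\mathbb N$.

**Wires and gates.** We first draw lines in $\mathbb Q^3$, called *wires*. Each wire is labelled by a literal.

For each variable $x$, choose a point $\beta_x$ of level $0$ and draw two *main wires*. The wire labelled $(x,+)$ passes through $\beta_x$ and $\beta_x+v$. The wire labelled $(x,-)$ passes through $\beta_x+\delta$ and $\beta_x+v$. Their common point $\beta_x+v$ is the *main gate* of $x$.

For each clause, choose a point, its *clause gate*. For each literal $(x,\sigma)$ of the clause, choose a new point on the main wire $(x,-\sigma)$, called a *link gate*. Join it to the clause gate by a *connecting wire* labelled $(x,\sigma)$.

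We make these choices so that:

1. two wires meet only at a gate, and each gate lies only on the two or three wires named above;
2. each wire meets the plane $\varphi=0$ in exactly one point, its *foot*, which is not a gate.

This is possible. The main wires cross the plane $\varphi=0$ and move with $\beta_x$, so each $\beta_x$ only has to avoid finitely many lines in that plane. Next choose distinct link gates, away from the feet and the main gates. Each clause gate in turn then only has to avoid finitely many planes.

Let $N$ be the number of wires. Choose an odd prime $q>N$ so large that the configuration can be reduced modulo $q$ and still satisfies (1) and (2). From now on, wires are lines in $\mathbb F_q^3$, and gates and feet are residues. A residue on a wire $w$ that is not a gate is *private* to $w$. Neither the configuration nor $q$ depends on $c$.

**Bases.** For each wire $w$ we choose a point $b_w\in\mathbb Z^3$ of level $0$ whose residue is the foot of $w$. For the two main wires of a variable we require
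$$b_-=b_+-(q-1)\delta .\tag{5.1}$$
This is consistent with their feet, and $(q-1)\delta$ is integral because $q$ is odd.

Let $A$ bound $|f|$ and $|g|$, for all types, at the bases of all main wires. For a connecting wire $w$ with sign $\sigma$ we require
$$\sigma f(b_w)\le-A,\qquad \sigma g(b_w)\ge A.\tag{5.2}$$
This can be met because $(f,g)$ is injective on the plane $\varphi=0$. Let $B$ be the set of all bases.

**Dummies.** A dummy is specified by the following data:

- a set $E$, which is $\mathbb Z^3$ or a residue class modulo $q$;
- an integer form $k$ that is not a multiple of $\varphi$, and a threshold $\theta$;
- a guard $\gamma$ with $k(\gamma)\ge0$.

Choose $a\in E$ of positive level such that $k(a)$ is the least value $\ge\theta$ that $k$ takes on $E$. The dummy is the linear set
$$D=a+\{u\in E-E:\ u\in\Omega_2+\mathbb R_{\ge0}\gamma,\ k(u)\ge0\}.$$
Its points lie in $E$, have positive level, and satisfy $k\ge\theta$. We use the following dummies.

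- Three *collars*, with $E=\mathbb Z^3$, $k=-\eta_i$, $\theta=0$ and guard $\gamma_i$.
- For each wire $w$ labelled $(x,\sigma)$ and each residue private to $w$, one or two *obstacles*, with $E$ the class of that residue. If $x$ has range $[0,\infty)$, there are two, and their conditions $k(y)\ge\theta$ are
$$\sigma f(y-b_w)\ge0\qquad\text{and}\qquad -\sigma g(y-b_w)\ge1 .$$
If $x$ has range $\{e\}$, there is one, with the condition $\sigma h_e(y-b_w)\ge0$.

We give all dummies different guards. This is possible because the form of each obstacle is non-zero at $\zeta$.

**The set $S$.** Compute $K\ge1$ such that both of the following hold.

- Each dummy contains every $y\in E\cap(B+\Omega_1)$ with $k(y)\ge\theta$ and $\varphi(y)\ge K$.
- If $y\in\Omega$ and $\varphi(y)\ge K$, then $y-b\in\Omega_1$ for every $b\in B$.

For the first condition, note that $y-a\in\Omega_2$ whenever $y\in B+\Omega_1$ has large enough level. Now put
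$$R=\{y\in\Omega\cap\mathbb Z^3:\ \varphi(y)\ge K\text{ and the residue of }y\text{ is a gate}\},$$
$$S=B\ \cup\ R\ \cup\bigcup_{D\text{ a dummy}}D .$$
Let $n$ be the number of wires plus the number of dummies. This number does not depend on $c$.

**Lemma 5.2.** *If $\mathcal E_c$ has a solution in $\mathbb N$, then $S$ is a union of $n$ linear sets.*

**Proof.** Let $w$ be a wire labelled $(x,\sigma)$, and let $t$ be the value of $x$. Write $k_w=\sigma h_t$. Let $\Lambda_w$ be the lattice of vectors that are parallel to $w$ modulo $q$. Put
$$M_w=\{0\}\cup\{u\in\Lambda_w\cap\Omega_1:\ k_w(u)\ge0,\ \varphi(u)\ge K\},\qquad L_w=b_w+M_w .$$

The monoid $M_w$ is finitely generated. Without the condition on the level, it would have finitely many generators, say of levels at most $m$. So every element of level at least $2K+m$ is a sum of two elements of level at least $K$, and only finitely many elements have smaller level. Thus $L_w$ is linear.

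We check that $L_w\subseteq S$. Let $y\in L_w$ be different from $b_w$. If $y\notin\Omega$, then $y$ lies in a collar. If $y\in\Omega$ and its residue is a gate, then $y\in R$. Otherwise its residue is private to $w$. For range $[0,\infty)$, the inequality $\sigma h_t(y-b_w)\ge0$ implies that $\sigma f(y-b_w)\ge0$ or $\sigma g(y-b_w)\le-1$, because $t\ge0$. For a one-point range it is itself the condition of the obstacle. In both cases $y$ lies in an obstacle.

It remains to cover $R$. Let $y\in R$. By the choice of $K$, it suffices to find a wire $w$ through the residue of $y$ with $k_w(y)\ge k_w(b_w)$. For a connecting wire, (5.2) gives $k_w(b_w)\le-A(1+t)$.

- *Clause gate.* By Lemma 3.2, one of the three wires has $k_w(y)\ge0\ge k_w(b_w)$.
- *Link gate.* Let $w$ be the connecting wire and $w'$ the main wire. Then $k_{w'}=-k_w$ and $k_w(b_w)\le-A(1+t)\le k_w(b_{w'})$. So $w$ or $w'$ will do.
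- *Main gate.* Here $y\equiv b_++v\pmod q$, and $h_t$ is an integer form vanishing at $v$. So $h_t(y)-h_t(b_+)$ is a multiple of $q$. If it is non-negative, the positive wire will do. Otherwise (5.1) gives $h_t(y)\le h_t(b_+)-q<h_t(b_-)$, and the negative wire will do.

Thus $S$ is the union of the sets $L_w$ and the dummies. ∎

**Lemma 5.3.** *If $S$ is a union of at most $n$ linear sets, then $\mathcal E_c$ has a solution in $\mathbb N$.*

**Proof.** Fix such a cover.

*Step 1: identifying the sets.* Let $L=b+M$ be a set of the cover, let $y\in L$, and let $u\in M$ be non-zero. All points $y+ju$ with $j\in\mathbb N$ lie in $S$, so $\varphi(u)\ge0$. Suppose that $\varphi(u)=0$. Then $B$ and $R$ contain only finitely many of these points, and so does every dummy whose guard does not contain $u$. Hence $u$ lies on the guard of a unique dummy $D$, and
$$y+ju\in D\quad\text{for all large }j.\tag{5.3}$$
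In this case we say that $L$ *serves* $D$.

A set cannot serve two dummies, since $M$ would then contain vectors of level $0$ in infinitely many directions. On the other hand, every dummy is served. It contains $a+jq\gamma$ for all $j$, so $\gamma$ lies in the cone of some set of the cover. That set must have a period of level $0$ on $\gamma$.

The points of $S$ of level $0$ are exactly those of $B$, and no point has negative level. So a set of the cover that contains $b_w$ has no period of level $0$. It serves no dummy, and $b_w$ is its base and its only point of level $0$.

By the choice of $n$, the cover therefore consists of one set serving each dummy, and one set $L_w=b_w+M_w$ for each wire $w$. Let $C_w$ be the cone of $L_w$.

*Step 2: the sets $L_w$ cover $R$.* Let $L$ serve $D$. If $D$ is an obstacle, apply (5.3) with $j$ divisible by $q$. It shows that $L$ lies in the class of a private residue. If $D$ is the $i$-th collar, then $\eta_i(u)=0$, and (5.3) shows that $\eta_i\le0$ on $L$. In both cases $L$ misses $R$.

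*Step 3: $L_w$ stays on its wire.* Suppose that $C_w$ meets $\Omega$, and take $u\in M_w\cap\Omega$. For each $y\in L_w$, the points $y+jqu$ eventually lie in $S\cap\Omega$. Every point of $S\cap\Omega$ has its residue on a wire. So the residues of $L_w$ form an affine subspace of $\mathbb F_q^3$ inside the union of the wires.

Since $q>N$, every line in this union is a wire, and the union contains no plane. Our subspace contains the foot of $w$, which lies on no other wire. Hence all residues of $L_w$ lie on $w$.

*Step 4: constraints on the cones.* Let $r$ be a gate, let $y$ have residue $r$, and let $u\in\Omega\cap\mathbb Z^3$. The points $y+jqu$ eventually lie in $R$, so infinitely many of them lie in one $L_w$. Then $u\in C_w$, and by Step 3 the wire $w$ passes through $r$. As the cones are closed,
$$\Omega\subseteq\bigcup_{w\ni r}C_w\qquad\text{for every gate }r.\tag{5.4}$$

Now let $w$ be labelled $(x,\sigma)$, and let $u\in M_w\cap\Omega$. The points $b_w+jqu$ eventually lie in $S\cap\Omega$, and their residue is private to $w$. So they lie in the obstacles of that residue. If $x$ has range $[0,\infty)$, we get
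$$\sigma f(u)\ge0\quad\text{or}\quad\sigma g(u)<0.\tag{5.5}$$
If $x$ has range $\{e\}$, we get $\sigma h_e(u)\ge0$. The same conditions hold for all rational points of $C_w\cap\Omega$.

*Step 5: reading off the solution.* By Step 4, Lemma 3.3 applies at every main gate and every link gate, with $(a,c)$ there equal to $(0,\infty)$ or $(e,e)$. It gives one value $t$ for each variable $x$, such that every wire $w$ labelled $(x,\sigma)$ satisfies
$$\Omega\cap\{\sigma h_t\ge0\}\subseteq C_w\subseteq\{\sigma h_t\ge0\}.$$
We have $t\ne\infty$. Otherwise the cone of the positive main wire would contain a rational point near $v$ with $g=0$ and $f<0$, contrary to (5.5). By (5.4) at the clause gates and Lemma 3.2, these rational values solve $\mathcal E_c$.

Finally, let $\alpha\ge1$ be the denominator of $t$, and put $h=\alpha h_t$. This form maps $\mathbb Z^3$ onto $\mathbb Z$, so there is $z\in\mathbb Z^3$ with $h(z)=-1$. For large $j$, the point
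$$y=b_++v+qz+jqv$$
lies in $R$, and its residue is the main gate of $x$. Every $C_w$ is now known to meet $\Omega$. So by Steps 2 and 3, $y$ belongs to the set of one of the two main wires.

We have $h(y)=h(b_+)-q$, which excludes the positive wire. Hence $h(y)\le h(b_-)=h(b_+)-(q-1)\alpha$, that is, $(q-1)\alpha\le q$. Since $q\ge3$, this forces $\alpha=1$. ∎

**Proof of Theorem 5.1.** The set $S$ is Presburger-definable, effectively in $c$. Move it into $\mathbb N^3$ by Lemma 3.4, convert it to an automaton, and apply Lemmas 5.2 and 5.3. ∎

**Corollary 5.4.** *Consider Parikh images of finite automata over three letters. No computable function of the automaton bounds the size of the smallest representation among those with the fewest linear sets. Moreover, for some $\varepsilon>0$, no algorithm approximates the least number of linear sets within a factor $1+\varepsilon$.*

**Proof.** A computable bound would let us try all candidate representations. An approximation from above within a factor smaller than $1+1/n$ would distinguish values at most $n$ from values at least $n+1$. ∎

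## 6 Counting frames and states

A frame may have many base points, so it can be shifted and reused in any residue class. We thus lose the argument for integrality. In exchange we need no wires, and the lower bound holds against all grammars.

**Theorem 6.1.** *Given an integer polynomial $p$, one can compute a number $n$ and a finite automaton over three letters whose Parikh image $S$ has the following properties.*

1. *If $p$ has a rational zero, then $S$ is a union of $n$ frames.*
2. *If $p$ has no rational zero, then $S$ is not the output of any commutative grammar with at most $n+1$ states.*

**Proof.** *Bounding the unknowns.* We use a form of R. M. Robinson's homogenization trick (see [12]). Let $\hat p(\bar x,y)=y^{\deg p}\,p(\bar x/y)$. Then $p$ has a rational zero if and only if
$$\hat p(\bar x,y)=0,\qquad yz=1-2w^2$$
has a rational solution with all unknowns in $[-1,1]$. Indeed, the second equation forces $y\ne0$. Conversely, scale a zero of $p$ by a small rational $y>0$, and choose a rational $w\in[0,1]$ with $|1-2w^2|\le y$.

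Shift the unknowns to $[0,2]$ and translate the equations into a system $\mathcal E$ with bounded ranges. Then $\mathcal E$ has a rational solution if and only if $p$ has a rational zero.

*The pictures.* Let $\ell=(x,\sigma)$ be a literal, where $x$ has range $[a,c]$. Put $k_\ell=\sigma h_a$ and $k'_\ell=\sigma h_c$. These forms have the same sign at $\zeta$, so we can choose three guards $\gamma_\ell,\gamma'_\ell,\gamma''_\ell$ on which both are positive. We choose all these guards different from each other and from $\gamma_1,\gamma_2,\gamma_3$. Let $n$ be the total number of guards, these three included. Define
$$V_\ell=\Omega_0+\mathbb R\gamma_\ell,\qquad I_\ell=V_\ell\cap\{k_\ell\ge0\text{ and }k'_\ell\ge0\},\qquad J_\ell=V_\ell\cap\{k_\ell\ge0\text{ or }k'_\ell\ge0\}.$$

The set $V_\ell\cap\{k_\ell k'_\ell\le0\}$ is a union of two polyhedral cones whose non-zero points have positive level. So we can compute $\kappa\ge1$ with $J_\ell\setminus I_\ell\subseteq\Omega_\kappa$ for all $\ell$. Put
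$$D_\ell=(\Omega_\kappa+\mathbb R\gamma'_\ell)\cap\{k_\ell\ge0\},\qquad D'_\ell=(\Omega_\kappa+\mathbb R\gamma''_\ell)\cap\{k'_\ell\ge0\},$$
$$E_i=\{-\kappa\varphi\le\eta_i\le0,\ \ \eta_j\ge-\kappa\varphi\},$$
where $j$ is the index with $\eta_j(\gamma_i)>0$. Each of these cones is cut out by three independent inequalities, so it is simplicial. Each meets level $0$ only in its own guard.

A *group* is a clause or a pair $\{(x,+),(x,-)\}$. There is one *picture* for each literal $\ell$ and one for each group $\Gamma$:
$$\Pi_\ell=I_\ell\cup D_\ell\cup D'_\ell,\qquad \Pi_\Gamma=E_1\cup E_2\cup E_3\cup\bigcup_{\ell\in\Gamma}J_\ell .$$
List the pictures as $\Pi^0,\dots,\Pi^{q-1}$, and put
$$S=\bigcup_{r<q}\Big((r,0,0)+q\,(\Pi^r\cap\mathbb Z^3)\Big).$$
Different pictures occupy different residue classes modulo $q$. Lemma 3.4 moves $S$ into $\mathbb N^3$, and we continue to work in the original coordinates.

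*Proof of (1).* Take a rational solution of $\mathcal E$. For a literal $\ell=(x,\sigma)$, where $x$ has the value $t$, let $C_\ell=V_\ell\cap\{\sigma h_t\ge0\}$. This is a rational simplicial cone. Since $\sigma h_t$ is a convex combination of $k_\ell$ and $k'_\ell$, we have $I_\ell\subseteq C_\ell\subseteq J_\ell$. We claim that
$$\Pi_\ell=C_\ell\cup D_\ell\cup D'_\ell,\qquad \Pi_\Gamma=E_1\cup E_2\cup E_3\cup\bigcup_{\ell\in\Gamma}C_\ell .$$

The first equality holds because $C_\ell\setminus I_\ell\subseteq J_\ell\cap\Omega_\kappa\subseteq D_\ell\cup D'_\ell$. For the second, a point of $J_\ell\setminus C_\ell$ lies in $\Omega_\kappa$. If it is outside $\Omega$, it lies in some $E_i$. If it is in $\Omega$, it lies in the half-space of some literal $\ell'\in\Gamma$, by Lemma 3.2 when $\Gamma$ is a clause and trivially when it is a pair. Then it lies in $C_{\ell'}$.

So every picture is a union of some of the $n$ simplicial cones $C_\ell,D_\ell,D'_\ell,E_i$. The integer points of each such cone form a frame. Scale this frame by $q$, and translate it by $(r,0,0)$ for every picture $\Pi^r$ in which the cone is used. These translates together form one frame, and the $n$ frames obtained have union $S$.

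*Proof of (2).* Suppose that a grammar with at most $n+1$ states outputs $S$. Apply Proposition 4.1 and discard the sets $U$ with $W_U$ empty. Let $F_U$ be the term of the union indexed by $U$, and let $C_U=\operatorname{cone}(\bigcup_{s\in U}P_s)$.

Each picture $\Pi^r$ is the union of those $C_U$ for which $F_U$ meets the class of $(r,0,0)$. Indeed, let $y\in F_U$ be in this class, and let $u$ be a sum of periods of $F_U$. Then $y+jqu\in S$ for all $j$, so $u\in\Pi^r$. This gives $C_U\subseteq\Pi^r$. Conversely, for an integer point $u\in\Pi^r$, infinitely many of the points $(r,0,0)+jqu$ lie in one $F_U$, and so $u\in C_U$.

In particular, $\varphi\ge0$ on each $C_U$. The part of $C_U$ at level $0$ is convex and lies in a finite union of guards, so $C_U$ contains at most one guard.

Say that a state $s$ *owns* a guard if $s$ belongs to some $U$ and $P_s$ contains a vector on that guard. Each of our $n$ guards lies in some $C_U$, so it has an owner. No state owns two guards. The initial state owns none, because it belongs to every $U$. Hence the other states own exactly one guard each, and every $U$ has the form $\{s_0\}$ or $\{s_0,s\}$.

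Write $C(\gamma)=C_{\{s_0,s\}}$, where $s$ is the owner of $\gamma$. This is the only cone $C_U$ that contains $\gamma$, and it contains $\operatorname{cone}(P_{s_0})$. Every picture contains a guard. It follows that every picture $\Pi$ satisfies
$$\Pi=\bigcup_{\gamma\subseteq\Pi}C(\gamma).$$

Near $\gamma_i$, a picture $\Pi_\Gamma$ coincides with $E_i$, because its other parts are closed and do not contain $\gamma_i$. So for $u\in C(\gamma_i)$ and small $\varepsilon>0$ we have $\gamma_i+\varepsilon u\in E_i$, which gives $\eta_i(u)\le0$. Thus $C(\gamma_i)$ misses $\Omega$. Since $\Omega\subseteq\Pi_\Gamma$, we obtain
$$\Omega\subseteq\bigcup_{\ell\in\Gamma}C(\gamma_\ell)\qquad\text{for every group }\Gamma .$$
We also have
$$C(\gamma_\ell)\subseteq\Pi_\ell\subseteq\{k_\ell\ge0\}\cup\{k'_\ell\ge0\}.$$
Lemma 3.3, applied to the pairs, gives each variable a rational value in its range. Lemma 3.2, applied to the clauses, shows that these values solve $\mathcal E$. So $p$ has a rational zero. ∎

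The preprint [14] states that no algorithm decides whether an integer polynomial, in any number of variables, has a rational zero. With the translations of Section 4, Theorem 6.1 then yields the following.

**Corollary 6.2** (given [14])**.** *For the Parikh image of a finite automaton over three letters, none of the following is computable:*

- *the least number of frames whose union it is;*
- *the least number of Kleene stars in a commutative expression for it;*
- *the least number of states of a regular commutative grammar for it;*
- *the least number of states of a context-free commutative grammar for it.*

## 7 Conclusion

Over three letters, two Parikh images can be compared within the second level of the polynomial hierarchy. Yet no algorithm finds a description of one of them with the fewest linear sets. Given [14], the same holds for frames, stars and states.

We leave open the case of two letters, where an edge has no interior point to turn about and our reductions do not apply. We also leave open the minimization of the number of transitions. The constant in Theorem 5.1 is large, and we do not know the least value of $n$ for which the problem is undecidable; for $n=1$ it is decidable [6]. Finally, these results concern only the size of descriptions. They do not settle the older open problems of equivalence and regularity for unambiguous context-free grammars [4].
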